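\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cl}[1]{\left\lceil #1 \right\rceil}
\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Regular Expressions for Permutations\\ and Partial Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(n,k)$ be the length of a shortest regular expression for the words made of $k$ distinct letters from an alphabet of size $n$. Molina Lovett and Shallit proved that divide-and-conquer is optimal when $k=n$, and that $r(n,n)=4^nn^{-(\lg n)/4+\Theta(1)}$. We extend their theorem to all $2\le k\le n$: a divide-and-conquer recurrence, multiplied by $\lg(n-k+2)$, gives $r(n,k)$ to within a factor polynomial in $\min(k,n-k+1)$. We show that the polynomial factor cannot be dropped. We also find an asymptotic formula for $r(n,n)$. The limit points of the term $\Theta(1)$ above fill the interval $[0.42425\ldots,\,0.64925\ldots]$, whose endpoints we give in closed form.
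\end{abstract}

\section{Introduction}

There are few families of languages whose shortest regular expressions are understood. One of them is the set of permutations of $\Sigma_n=\{1,\ldots,n\}$. Throughout, expressions use union, concatenation and Kleene closure, and the length $|R|$ of an expression $R$ is its number of occurrences of letters. We write $\lg$ for the logarithm to base $2$.

Improving a lower bound of Ellul et al.~\cite{EKSW}, Molina Lovett and Shallit~\cite{MS} proved that the minimum length for permutations is $f(n)$, where
\[
f(1)=1,\qquad f(n)=\binom{n}{\fl{n/2}}\bigl(f(\fl{n/2})+f(\cl{n/2})\bigr).
\]
They also placed $f(n)\,4^{-n}n^{(\lg n)/4}$ between constant multiples of $n^{0.4242\ldots}$ and $n^{0.7461\ldots}$. Cseresnyes and Seiwert~\cite{CS} later gave a shorter proof of a slightly weaker lower bound. A bound of the same shape for monotone formulas computing the permanent is due to Snir~\cite{Snir}.

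In this paper we consider the language $P_{n,k}$ of \emph{$k$-permutations}, the words of length $k$ over $\Sigma_n$ in which no letter is repeated. For instance,
\[
P_{3,2}=\{12,13,21,23,31,32\}.
\]
Let $r(n,k)$ be the minimum length of an expression for $P_{n,k}$, and put
\[
d=n-k,\qquad \delta=\min(k,d+1).
\]

Ben-Basat, Gabizon and Zehavi~\cite{BGZ} call $P_{n,k}$ the $k$-distinct language. They obtained NFAs of size $4^{k+o(k)}n^{O(1)}$ for it from the divide-and-color method~\cite{KMRR,CLSZ}, and Ben Basat~\cite{BB} recently lowered the base to $3.918$. For regular expressions the base is $4$, since divide-and-color produces an expression, while restricting the alphabet gives $r(n,k)\ge f(k)$. These observations leave a gap that is superpolynomial in $k$, and they do not determine the dependence on $n$.

We define a recurrence $F(n,k)$ with $F(n,n)=f(n)$ and prove that, for an absolute constant $C$ and all $2\le k\le n$,
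\[
\delta^{-C}\le \frac{r(n,k)}{F(n,k)\lg(d+2)}\le \delta^{C}
\]
(Theorem~\ref{thm:main}). When $k=n$ both ends equal $1$, and this is the optimality theorem of~\cite{MS}. When either $k$ or $n-k$ is bounded, it determines $r(n,k)$ up to a constant factor. One might hope for a constant factor throughout, but we show that the ratio can grow like a power of $\delta$. In explicit terms (Corollary~\ref{cor:explicit}),
\[
r(n,k)=4^k\,k^{-(\lg k)/4+O(1)}\,\delta^{(\lg\delta)/4}\,n\lg n .
\]
So the saving of $k^{(\lg k)/4}$ found in~\cite{MS} fades as the alphabet grows from $k$ to $2k$ letters.

We also close the gap in the estimates for $f(n)$. Theorem~\ref{thm:asym} gives $f(n)$ up to a factor $1+O(1/\lg n)$. The best possible upper exponent is not $0.7461\ldots$ but
\[
\frac54-\frac{\lg\pi}2+\frac1{11}\lg\frac{89+\sqrt{7905}}{32}=0.64925\ldots .
\]

\section{Divide-and-conquer}

Write $(n)_k=n!/(n-k)!=|P_{n,k}|$. A \emph{split} of $(n,k)$ consists of pairs $(n_1,k_1)$ and $(n_2,k_2)$ with $1\le k_i\le n_i$, $n_1+n_2=n$ and $k_1+k_2=k$. We put $d_i=n_i-k_i$.

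Given a split, choose $X\subseteq\Sigma_n$ of size $n_1$, and concatenate the $k_1$-permutations of $X$ with the $k_2$-permutations of $\Sigma_n-X$. This yields a fraction $1/Q$ of $P_{n,k}$, where
\[
Q=\frac{(n)_k}{(n_1)_{k_1}(n_2)_{k_2}}=\binom n{n_1}\Big/\binom d{d_1}
\]
is the \emph{multiplier} of the split. If such products never overlapped, $Q$ of them would suffice. This suggests the definition
\[
F(n,1)=n,\qquad F(n,k)=\min\ Q\,\bigl(F(n_1,k_1)+F(n_2,k_2)\bigr)\quad(k\ge2),
\]
with the minimum taken over all splits. A split attaining it is \emph{optimal}. Here are some small values.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$n\backslash k$&1&2&3&4&5\\ \hline
2&2&4&&&\\
3&3&9&15&&\\
4&4&12&36&48&\\
5&5&$50/3$&55&130&190\\ \hline
\end{tabular}
\end{center}

For $0<j<n$ let $B(n,j)=\binom nj(f(j)+f(n-j))$. Besides $r(n,n)=f(n)$, we use the following two results of~\cite{MS} (Lemmas 1 and 8 in the arXiv version):
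\begin{equation}\label{eq:MS}
B(n,j)\ge f(n)\quad(0<j<n),\qquad f(n+1)\ge3f(n)\quad(n\ge1).
\end{equation}
The first shows that $F(n,n)=f(n)$.

For a rough estimate of $F$, take $k_1=\cl{k/2}$ and $d_1=\cl{d/2}$. The number $\binom m{\fl{m/2}}$ at most doubles when $m$ grows by one, so $Q\le2^k$. Induction gives $F(n,k)\le2^{\cl{\lg k}}4^{k-1}n$, where the factor $2^{\cl{\lg k}}$ is needed only to absorb odd lengths. Thus
\begin{equation}\label{eq:Fup}
F(n,k)\le k4^kn,\qquad\text{and}\qquad F(n,k)\le4^{k-1}n\ \text{ if $k$ is a power of two.}
\end{equation}

Section~\ref{sec:opt} proves the main theorem, apart from the upper bound. Section~\ref{sec:an} studies a sequence that records the effect of rounding in the recurrence for $f$, and estimates the multipliers. Section~\ref{sec:bounds} derives the asymptotics of $f$ and lower bounds on $F$. Section~\ref{sec:rev} uses these to supply the upper bound. All implied constants are absolute.

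\section{Optimality}\label{sec:opt}

The products described above do overlap in general. The following lemma, whose proof is postponed to Section~\ref{sec:rev}, limits the damage.

\begin{lemma}\label{lem:upper}
If $2\le k<n$, then $r(n,k)\le\delta^{O(1)}F(n,k)\lg(d+2)$.
\end{lemma}

Let $R$ specify a nonempty subset $L(R)$ of $P_{n,k}$. Without lengthening $R$, we may remove $\emptyset$. Every subexpression then has words of one length only, so we may also remove stars and $\epsilon$. Each occurrence of a letter now supplies a fixed position of the words. Replacing the occurrences for one position by $\epsilon$ deletes that position from every word. Deleting the last $d$ positions from an optimal expression for $P_{n,n}$ shows that $r(n,k)\le f(n)$.

If $R=R_1R_2$, then $R_1$ and $R_2$ have no letter in common. So there is a split for which $L(R_i)\subseteq P_{n_i,k_i}$, after renaming letters. This lets us extend the density argument of~\cite[Lemma~2]{MS}.

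\begin{lemma}\label{lem:density}
If $L(R)\subseteq P_{n,k}$, then $|R|\ge F(n,k)\,|L(R)|/(n)_k$. Hence
\[
F(n,k)\le r(n,k)\le f(n).
\]
\end{lemma}
\begin{proof}
We use induction on $R$. Letters and unions are immediate. If $R=R_1R_2$, put $F_i=F(n_i,k_i)$ and $x_i=|L(R_i)|/(n_i)_{k_i}\le1$. Then
\[
|R|\ge F_1x_1+F_2x_2\ge(F_1+F_2)x_1x_2=Q(F_1+F_2)\,|L(R)|/(n)_k.\qedhere
\]
\end{proof}

Over large alphabets this bound is not tight. To see why, we use the random deletion proof of Hansel's lemma~\cite{Hansel}, averaged over contexts in the manner of Fredman and Koml\'os~\cite{FK}.

\begin{lemma}\label{lem:hansel}
There is a constant $0<\varepsilon<1$ with the following property. Put $\theta_k=4^{k-1}(k/2)^\varepsilon$. If $L(R)\subseteq P_{n,k}$ and $\mu=|L(R)|/n^k$, then
\begin{align}
|R|&\ge\theta_k\,n\mu, \label{eq:H1}\\
|R|&\ge\frac{\theta_k\,n}{32}\,\lg\frac1{1-\mu}\qquad\text{if }k\ge2. \label{eq:H2}
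\end{align}
\end{lemma}
\begin{proof}
Let $\eta=2^{-64}$ and define $\varepsilon$ by $3^\varepsilon=1+\eta/3$. We use induction on $k$, the case $k=1$ being clear. For $k\ge2$, write $R$ as a union of concatenations $R^{(s)}$.

We first prove \eqref{eq:H2}. Fix $u\in\Sigma_n^{k-2}$, and let $\mu_u$ be the fraction of pairs $(a,b)\in\Sigma_n^2$ with $aub\in L(R)$. The pairs with $aub\in L(R^{(s)})$ form a product $X_s\times Y_s$ of disjoint sets; we take both sets empty if there is no such pair. Let $t=\frac1n\sum_s(|X_s|+|Y_s|)$.

For each $s$ independently, delete from $\Sigma_n$ one of $X_s$ and $Y_s$, chosen by a fair coin. By convexity, the set $I$ of surviving letters has expected size at least $n2^{-t}$. No pair $(a,b)\in I\times I$ has $aub\in L(R)$, so $1-\mu_u\ge4^{-t}$. Summing over $u$ and using convexity again, we get
\[
\sum_s\sum_u\bigl(|X_s|+|Y_s|\bigr)\ge\frac{n^{k-1}}2\lg\frac1{1-\mu}.
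\]
Now $\sum_u|X_s|$ counts the words left when the last position of $R^{(s)}$ is deleted. By \eqref{eq:H1} for $k-1$, it is at most $|R^{(s)}|\,n^{k-2}/\theta_{k-1}$. The same holds for $\sum_u|Y_s|$. Since $\theta_{k-1}\ge\theta_k/8$, inequality \eqref{eq:H2} follows.

For \eqref{eq:H1} it suffices to treat $R=R_1R_2$. If $k=2$, then $|L(R_1)|+|L(R_2)|\le n$, and so
\[
|R|\ge|L(R_1)|+|L(R_2)|\ge4|L(R)|/n,
\]
as required. Let $k\ge3$ and, by symmetry, $k_1\ge k_2$. Put $x=n_1/n$, $y=n_2/n$, $\mu_i=|L(R_i)|/n_i^{k_i}$, and
\[
\omega_1=4^{k_1-1}x,\qquad \omega_2=4^{k_2-1}y,\qquad \omega=4^{k-1}x^{k_1}y^{k_2}.
\]
We know that $|R_i|\ge n\omega_i(k_i/2)^\varepsilon\mu_i$, and we want $|R|\ge n\omega(k/2)^\varepsilon\mu_1\mu_2$.

If $k_1\ge k_2+2$, then $\omega/\omega_1\le4x^2y\le16/27$. As $k\le2k_1$, the bound on $|R_1|$ suffices.

If $k_1=k_2+1$, then $\omega/(\omega_1+\omega_2)\le4xy/(1+y/(4x))$. This is at most $8/9$: use the numerator when $y\le1/3$ and the denominator otherwise. As $k\le3k_2$, we are done.

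If $k_1=k_2\ge2$, then $\omega/(\omega_1+\omega_2)=(4xy)^{k_1}\le1$. This is at most $8/9$ unless $x,y\ge1/3$, so we may assume that each $\omega_i$ is at least $(\omega_1+\omega_2)/3$. If $\mu_1\ge1-\eta$, then \eqref{eq:H2} gives $|R_1|\ge2n\omega_1(k_1/2)^\varepsilon$. Otherwise $\mu_2\ge(1+\eta)\mu_1\mu_2$. Either way,
\[
|R|\ge(1+\eta/3)\,n(\omega_1+\omega_2)(k/4)^\varepsilon\mu_1\mu_2\ge n\omega(k/2)^\varepsilon\mu_1\mu_2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $C,\varepsilon>0$ such that, for all $2\le k\le n$,
\[
\delta^{-C}\le\frac{r(n,k)}{F(n,k)\lg(d+2)}\le\delta^C,
\]
and such that this ratio is at least $(\delta/2)^\varepsilon/64$ whenever $k$ is a power of two and $n\ge k^4$.
\end{theorem}
\begin{proof}
If $k=n$, the ratio is $1$. Otherwise $\delta\ge2$, and the upper bound is Lemma~\ref{lem:upper}. If $n<k^4$, then $\lg(d+2)\le\delta^2$, so the lower bound follows from Lemma~\ref{lem:density}.

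If $n\ge k^4$, then $\delta=k$ and $1-(n)_k/n^k\le\binom k2/n\le n^{-1/2}$. So \eqref{eq:H2} gives
\[
r(n,k)\ge\frac1{64}\,4^{k-1}(k/2)^\varepsilon\,n\lg n .
\]
Comparing this with \eqref{eq:Fup} proves both remaining claims.
\end{proof}

\section{Analysis}\label{sec:an}

Define a sequence $h$ by
\[
h(1)=1,\qquad h(2n)=h(n),\qquad h(2n+1)=\tfrac14h(n)+h(n+1)\qquad(n\ge1).
\]
Let $U(n)=4h(n+1)/h(n)$, and let $\nu(n)$ be the exponent of $2$ in $n$.

\begin{lemma}\label{lem:U}
For all $n\ge1$ we have $3+\nu(n)\le U(n)\le4+\nu(n)$ and $1\le h(n)/h(\cl{n/2})\le4/3$. In particular, $h(n)\ge1$.
\end{lemma}
\begin{proof}
The definition gives $U(1)=4$ and
\begin{equation}\label{eq:U}
U(2n)=U(n)+1,\qquad U(2n+1)=4-\frac4{U(n)+1}.
\end{equation}
The first claim follows by induction. The second holds because $h(2n+1)/h(n+1)=1+1/U(n)$.
\end{proof}

The maximal growth of such a sequence is a joint spectral radius; see, for example, Coons~\cite{Coons}. Here it can be found exactly, by the standard device of exhibiting an extremal norm. Put
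\[
\Lambda=\frac{89+\sqrt{7905}}{32},\qquad \rho=\Lambda^{1/11}=1.1687775\ldots,\qquad \beta=\lg\rho=0.22500\ldots .
\]

\begin{lemma}\label{lem:jsr}
We have $h(n)=O(n^\beta)$. Moreover, $h(n)=\Theta(n^\beta)$ for the numbers $n$ with binary expansion $1(00010001001)^m$.
\end{lemma}
\begin{proof}
We may assume that $n$ is odd, with binary expansion $1\,0^{j_1}1\cdots0^{j_m}1$. Let $n_i$ be the number represented by the prefix ending with the $i$th block $0^{j_i}1$, so that $n_0=1$. Put $a_i=h(n_i)$ and $a_{-1}=0$. From \eqref{eq:U} we get, by induction,
\[
U(n_i)=4-a_{i-1}/a_i,\qquad 4a_i=(5+j_i)a_{i-1}-a_{i-2}.
\]
Accordingly, define
\[
M_j=\rho^{-j-1}\begin{pmatrix}(5+j)/4&-1/4\\1&0\end{pmatrix},\quad
\bu(y)=(4,\,-y),\quad \bv(x)=\begin{pmatrix}1\\x\end{pmatrix},\quad \tau_j(x)=\frac4{5+j-x}.
\]
Each $\tau_j$ maps $[0,1]$ into itself, and
\begin{equation}\label{eq:push}
M_j\bv(x)=\frac{\bv(\tau_j(x))}{\rho^{j+1}\tau_j(x)},\qquad
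\bu(y)M_j=\frac{\bu(\tau_j(y))}{\rho^{j+1}\tau_j(y)},\qquad \bu(y)\bv(x)=4-xy.
\end{equation}
Let $W(x,y)=\bu(y)M_{j_m}\cdots M_{j_1}\bv(x)$. Then $W(0,0)=4h(n)\rho^{-\fl{\lg n}}$. By \eqref{eq:push}, changing $x$ or $y$ within $[0,1]$ changes $W$ by a factor of at most $4/3$. So it suffices to bound $W(0.6,0.6)$.

Fix $m$ and choose $j_1,\ldots,j_m$ to maximize $W(0.6,0.6)$. A maximum exists because $W\to0$ as $\sum j_i\to\infty$. As a function of one index $j=j_i$, this quantity is proportional to
\[
\bu(y)M_j\bv(x)=(5+j-x-y)\rho^{-j-1},
\]
where $x$ and $y$ arise from $0.6$ by applying the maps $\tau$ for the other indices. Put $\xi=1/(\rho-1)-5=0.9249\ldots$. Then
\begin{equation}\label{eq:step}
\bu(y)(M_{j+1}-M_j)\bv(x)\quad\text{has the sign of}\quad x+y+\xi-j.
\end{equation}
As $x+y\le2$, every $j_i$ is at most $3$. It follows that all the numbers $x,y$ are at least $0.5358$, and so every $j_i$ is at least $2$. We are left with products of $M_2$ and $M_3$. The interval $I=[0.5358,0.63]$ is mapped into itself by $\tau_2$ and $\tau_3$.

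Let
\[
y_0=\frac{105-\sqrt{7905}}{30}=0.536331\ldots,\quad y_1=\tau_2(y_0)=0.618843\ldots,\quad y_2=\tau_3(y_1)=0.541920\ldots .
\]
From $15y_0^2-105y_0+52=0$ we get $\tau_3(y_2)=y_0$ and $y_0y_1y_2=16/(97-15y_0)=1/\Lambda$. Put $\bu_0=\bu(y_0)$, $\bu_1=\bu_0M_2$ and $\bu_2=\bu_1M_3$. By \eqref{eq:push}, each $\bu_i$ is a positive multiple of $\bu(y_i)$, and
\[
\bu_2M_3=\bu_0,\qquad \bu_2=\rho^4y_0\,\bu(y_2).
\]

We claim that $\max_i\bu_iM_j\bv(x)\le\max_i\bu_i\bv(x)$ for $x\in I$ and $j\in\{2,3\}$. Three of the six rows $\bu_iM_j$ are themselves among the $\bu_i$. For $i=1,2$ we have $x+y_i+\xi>2$, so $\bu_iM_2\bv(x)\le\bu_iM_3\bv(x)$ by \eqref{eq:step}. Finally, $x'=\tau_3(x)$ is at most $0.543$, so
\[
\frac{4-x'y_0}{4-x'y_2}\le1+\frac{0.543\cdot0.0056}{3.7}<1.000822<\rho^4y_0=1.000830\ldots .
\]
Thus $\bu_0\bv(x')\le\bu_2\bv(x')$, which gives $\bu_0M_3\bv(x)\le\bu_2M_3\bv(x)$. This proves the claim. Iterating it shows that $W(0.6,y_0)$, and hence $W(0.6,0.6)$, is bounded independently of $m$.

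For the second assertion, the indices are $3,3,2$ repeated. Since $\bu_0M_2M_3M_3=\bu_0$, we have $W(0,y_0)=4$.
\end{proof}

Next we estimate the multipliers. Let $\psi(x)=x^{(\lg x)/4}$. This function increases for $x\ge1$, and
\begin{equation}\label{eq:psi}
\frac{\psi(x)}{\psi(x/2)}=2^{-1/4}\sqrt x,\qquad \frac{\psi(x)}{\psi(y)}\le x^{\frac12\lg(x/y)}\quad(1\le y\le x).
\end{equation}

\begin{lemma}\label{lem:hyper}
Let $1\le d<k$, and take a split with $k_1\ge k_2$. Put
\[
\delta_1=\min(k_1,d_1+1),\qquad p=\binom k{k_1}\Big/Q,\qquad \chi=p\,\psi(\delta)/\psi(\delta_1).
\]
Then $\chi=O(\sqrt\delta)$. If $k_2\ge k/4$, then $p=O(1/\sqrt\delta)$ and $\chi=O(1)$.
\end{lemma}
\begin{proof}
For $0\le j\le d$, let
\[
p_j=\binom k{k_1}\binom dj\Big/\binom n{k_1+j}\le1,
\]
so that $p=p_{d_1}$. Suppose that $j\ge d/2$ and $k_2\ge k/4$. Then $x=(k_1+j)/n$ lies in $[1/2,7/8]$. With $b(N,i)=\binom Nix^i(1-x)^{N-i}$, Stirling's formula gives
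\[
p_j=\frac{b(k,k_1)\,b(d,j)}{b(n,nx)}=\frac{O(k^{-1/2})\,O(\delta^{-1/2})}{\Omega(n^{-1/2})}=O(1/\sqrt\delta).
\]
If $d_1\ge d/2$, then $\delta_1\ge\delta/2$, and the lemma follows from \eqref{eq:psi}.

Otherwise write $d_1=m-t$, where $m=\cl{d/2}$ and $t\ge1$. As $m\le k_1$, we have $\delta_1=m+1-t$. For $j<m$ we have $j+1\le\min(k_1,d-j)$, and therefore
\[
\frac{p_j}{p_{j+1}}=\frac{1+k_2/(d-j)}{1+k_1/(j+1)}\le\frac12\Bigl(1+\frac{j+1}{d-j}\Bigr)\le e^{-(d-2j-1)/(2d)}.
\]
Hence $p\le p_m\,e^{-t(t-1)/(2d)}$. Also,
\[
\ln\psi(m+1)-\ln\psi(m+1-t)=O\bigl(t(\ln\delta)^2/d\bigr).
\]
This follows from the mean value theorem if $t\le(m+1)/2$, and is trivial otherwise. Since $O(t(\ln\delta)^2/d)-t(t-1)/(2d)$ is bounded above by a constant, we obtain
\[
\chi=O\bigl(p_m\,\psi(\delta)/\psi(m+1)\bigr)=O(p_m\sqrt\delta).
\]
The bounds on $p_m$ finish the proof.
\end{proof}

\section{Bounds on $f(n)$ and $F(n,k)$}\label{sec:bounds}

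As in~\cite{MS}, we compare $f$ with
\[
g(x)=4^xx^\alpha/\psi(x),\qquad \alpha=\tfrac54-\tfrac12\lg\pi=0.42425\ldots .
\]

\begin{theorem}\label{thm:asym}
There is a continuous positive function $\Phi$ of period $1$ such that
\[
f(n)=\Bigl(1+O\Bigl(\frac1{\lg n}\Bigr)\Bigr)\,\Phi(\lg n)\,h(n)\,4^nn^{-(\lg n)/4+\alpha}.
\]
In particular, $f(n)=O(4^nn^{-(\lg n)/4+\alpha+\beta})$, and this order is attained for infinitely many $n$. If we write $f(n)=4^nn^{-(\lg n)/4+e_n}$, then the set of limit points of $(e_n)$ is $[\alpha,\alpha+\beta]$.
\end{theorem}
\begin{proof}
Let $z(n)=f(n)/(g(n)h(n))$. By \eqref{eq:psi} we have $g(2x)/g(x)=2\cdot4^x/\sqrt{\pi x}$. Stirling's formula and the mean value theorem give
\[
\binom n{\fl{n/2}}=\frac{g(n)}{2g(n/2)}\,e^{O(1/n)},\qquad g(x\pm\tfrac12)=2^{\pm1}g(x)\,e^{O(1/\sqrt x)}.
\]
So the recurrence for $f$ becomes
\begin{equation}\label{eq:z}
z(2n)=z(n)\,e^{O(1/n)},\qquad z(2n+1)=\frac{z(n)+U(n)z(n+1)}{1+U(n)}\,e^{O(1/\sqrt n)}.
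\end{equation}
The errors are summable over dyadic ranges of $n$. Hence $z$ lies between two positive constants, and the errors may be regarded as additive.

Let $\Delta_j$ be the maximum of $|z(n+1)-z(n)|$ over $2^j\le n<2^{j+1}$. In this range $3\le U(n)\le j+4$, so \eqref{eq:z} gives
\[
\Delta_{j+1}\le\frac{j+4}{j+5}\,\Delta_j+O(2^{-j/2}).
\]
Thus $(j+4)\Delta_j$ is bounded.

Suppose that $2^j\le m<2^{j+1}$ and $2^im\le n\le2^i(m+1)$. Iterating \eqref{eq:z} shows that $z(n)$ is within $O(2^{-j/2})$ of a convex combination of $z(m)$ and $z(m+1)$, uniformly in $i$. Extend $z$ to $[1,\infty)$ by linear interpolation. The functions $t\mapsto z(2^{j+t})$ then converge uniformly on $[0,1]$, with error $O(1/j)$. Their limit $\Phi$ is continuous and positive, and $\Phi(0)=\Phi(1)$. This proves the formula.

Lemmas~\ref{lem:U} and~\ref{lem:jsr} give the claim on the maximal order, and confine the limit points of $(e_n)$ to $[\alpha,\alpha+\beta]$. To reach every point of this interval, take $n=2^iN$, where $N$ is one of the numbers in Lemma~\ref{lem:jsr}. Then $h(n)=\Theta(N^\beta)$, and $\lg N/\lg n$ can be made to tend to any point of $[0,1]$.
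\end{proof}

We record three consequences.

\begin{lemma}\label{lem:f}\leavevmode
\begin{enumerate}
\item[(a)] $f(m+1)=O\bigl((1+\nu(m))f(m)\bigr)$.
\item[(b)] If $1\le d<k$ and $\nu(m)\le a$ for all $k\le m<n$, then $f(n)=O\bigl((a+1)\,\delta\,4^df(k)\bigr)$.
\item[(c)] If $n/2\le j<n$, then $\binom njf(j)/f(n)$ is at least $1/2$, and is $\Omega\bigl(\min\{n^{3/4},(3/2)^{j-n/2}\}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $f=\Theta(gh)$, part (a) follows from Lemma~\ref{lem:U}.

For (b), note that $g(n)=O(4^dg(k))$. Let $t=\cl{\lg\delta}$, $m=\cl{k/2^t}$ and $m'=\cl{n/2^t}$. Lemma~\ref{lem:U} gives $h(m)\le h(k)$ and $h(n)\le(4/3)^th(m')\le2\delta\,h(m')$. Either $m'=m$, or $m'=m+1$ and $k\le2^tm<n$. In the latter case $\nu(m)\le a$, so $h(m')\le(1+a/4)h(m)$.

The first claim of (c) follows from \eqref{eq:MS}. Also by \eqref{eq:MS}, passing from $j-1$ to $j$ multiplies $\binom njf(j)$ by at least $3/2$ when $j\le2n/3$. This proves the second claim in that range. If $j>2n/3$, put $i=n-j$. Since $h(j)\ge1$ and $\beta<1/4$, we have $f(j)=\Omega(4^{-i}n^{-1/4}f(n))$. The sequence $\binom ni4^{-i}$ is log-concave, equals $n/4$ at $i=1$, and is exponentially large at $i=\fl{n/3}$. So it is $\Omega(n)$ in between.
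\end{proof}

We now turn to $F$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}
\item[(a)] For fixed $k$, the ratio $F(n,k)/n$ is nondecreasing in $n$.
\item[(b)] $f(n)\le(d+1)!\,F(n,k)$. Moreover, every optimal split has $B(n,n_1)\le(d+1)!\,F(n,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts hold for $k=1$, as $f(n)\le n\cdot n!$. For $k\ge2$ we use induction. Take an optimal split and put $F_i=F(n_i,k_i)$.

For (a), let $d\ge1$. If $d_1>0$, lowering $n_1$ by one gives a split of $(n-1,k)$ with multiplier $Qn_1d/(nd_1)$. Hence
\[
\frac{d_1}d\,F(n-1,k)\le\frac Qn\bigl((n_1-1)F_1+n_1F_2\bigr).
\]
This also holds when $d_1=0$. Adding the symmetric inequality gives $F(n-1,k)\le\frac{n-1}nF(n,k)$.

For (b), we have $\binom d{d_i}(d_i+1)!\le(d+1)!$. So $F(n,k)\ge B(n,n_1)/(d+1)!$ by induction, and \eqref{eq:MS} applies.
\end{proof}

\begin{lemma}\label{lem:Flow}
There is a constant $C$ such that $F(n,k)\ge\frac n{2k}\,f(k)\,\psi(\delta)\,\delta^{-C}$ for all $1\le k\le n$.
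\end{lemma}
\begin{proof}
We prove $F(n,k)\ge f(k)\psi(\delta)\delta^{-C}$ by induction on $k$. The factor $n/(2k)$ matters only when $n>2k$, and is then obtained by comparing with $F(2k-1,k)$ through Lemma~\ref{lem:F}(a).

The same lemma lets us assume $d<k$. It also gives $F(n,k)\ge f(k)$, which suffices if $\delta\le2^{4C}$. So assume $k\ge\delta>2^{4C}$, and take an optimal split with $k_1\ge k_2$. By induction, $F(n,k)\ge Qf(k_1)\psi(\delta_1)\delta_1^{-C}$. In the notation of Lemma~\ref{lem:hyper}, it is enough to show that
\[
\chi\le(\delta/\delta_1)^C\binom k{k_1}\frac{f(k_1)}{f(k)}.
\]
We use Lemmas~\ref{lem:hyper} and~\ref{lem:f}(c), together with $\delta_1\le\delta$.
\begin{itemize}
\item If $k_2<k/4$, the left side is $O(\sqrt k)$ and the right side is $\Omega(k^{3/4})$.
\item If $k_2\ge k/4$ and $\delta_1\le\delta/\sqrt2$, the left side is $O(1)$ and the right side is at least $2^{C/2-1}$.
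\item If $k_2\ge k/4$ and $\delta_1>\delta/\sqrt2$, the left side is at most $p\,\delta^{1/4}=O(\delta^{-1/4})$ by \eqref{eq:psi}, and the right side is at least $1/2$.
\end{itemize}
None of the implied constants depends on $C$, so a large $C$ works in all three cases.
\end{proof}

\section{Optimality revisited}\label{sec:rev}

It remains to prove Lemma~\ref{lem:upper}. As in divide-and-color~\cite{KMRR,CLSZ}, we keep a random selection of the products at each step. A union bound over all words costs a factor $k\lg n$, which is too much when $d$ is small. We therefore let the selection of a set $X$ depend only on a short fingerprint of $X$, so that the words fall into few classes.

One step of this problem is close to that of meeting every $d$-dimensional subcube of a hypercube by a sparse set of vertices. Ellis, Ivan and Leader~\cite{EIL} attacked that problem with linearly dependent sets, and Alon~\cite{Alon} improved their bound using coding theory; we borrow both ideas. Peji\'c~\cite{Pejic} recently showed that density $2^{-d}d^{O(1)}$ suffices. We need a construction that works at many levels of a recursion at once, and sometimes with sets of only one size, so we prove what we use.

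Given positive integers $m$ and $w$, let $V=\GF^{m+w}$, and fix a subspace $V_0$ of dimension $\min(2w,m+w)$. Assign independent uniform vectors of $V$ to the letters. For $X\subseteq\Sigma_n$, let $\langle X\rangle$ be the span of its vectors. The \emph{fingerprint} of $X$ is
\[
\phi(X)=\langle X\rangle\cap V_0 .
\]
Call $X$ \emph{singular} if its vectors are linearly dependent or if $\langle X\rangle+V_0\ne V$.

\begin{lemma}\label{lem:finger}
A set whose size is within $d$ of $m$ is singular with probability at most $2^{d+1-w}$. Furthermore, the following hold for every choice of the vectors. Here $T$ and $D$ denote disjoint sets of letters, and $0<\kappa_0\le1$ is an absolute constant.
\begin{enumerate}
\item[(a)] As $T$ and the letters $a_1,\ldots,a_d$ vary, at most $2^{(d+2w)^2}$ different maps $I\mapsto\phi(T\cup\{a_i:i\in I\})$ on the subsets of $\{1,\ldots,d\}$ arise.
\item[(b)] If neither $T$ nor $T\cup D$ is singular, the sets $T\cup A$ with $A\subseteq D$ have distinct fingerprints.
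\item[(c)] Let $s=|D|$. If none of the sets $T\cup A$ with $A\subseteq D$ and $|A|=\cl{s/2}$ is singular, these sets have at least $\kappa_0\binom s{\cl{s/2}}$ different fingerprints.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors of $X$ are dependent with probability at most $2^{|X|-m-w}$. They fail to span $V/V_0$ with probability at most $2^{m-w-|X|}$. This gives the first claim.

For $z\in\GF^D$, let $\bar z\in V$ be the corresponding combination of the vectors of $D$. With $D=\{a_1,\ldots,a_d\}$, the map in (a) is determined by the subspace
\[
\{(z,y)\in\GF^d\times V_0:\ \bar z+y\in\langle T\rangle\}.
\]
There are at most $2^{(d+2w)^2}$ such subspaces.

For the other parts, put
\[
Z_0=\{z:\bar z\in\langle T\rangle\},\qquad Z_1=\{z:\bar z\in\langle T\rangle+V_0\}.
\]
Suppose that $\phi(T\cup A)=\phi(T\cup A')$, and that $z\in Z_1$ is supported on $A$. Modulo $\langle T\rangle$, the vector $\bar z$ equals an element of $\phi(T\cup A)$, and this element lies in $\langle T\cup A'\rangle$. Therefore
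\begin{equation}\label{eq:collide}
z+z'\in Z_0\quad\text{for some $z'$ supported on }A'.
\end{equation}
In (b) we have $Z_0=\{0\}$ and $Z_1=\GF^D$. So \eqref{eq:collide} gives $A\subseteq A'$, and $A=A'$ by symmetry.

In (c), every $A\subseteq D$ of size $\cl{s/2}$ satisfies $Z_0\cap\GF^A=\{0\}$ and $Z_1+\GF^A=\GF^D$. Hence the nonzero words of $Z_0$ and of $Z_1^\perp$ have weight at least $(s+1)/2$. The average weight in a binary linear code is at most $s/2$, so each of these two codes has at most $s+1$ words (Plotkin's bound). In particular, $b=\dim Z_1^\perp\le\lg(s+1)$.

Call such a set $A$ \emph{typical} if every nonzero word of $Z_0\cup Z_1^\perp$ has more than $b+1$ ones in $A$, and more than $b+1$ ones outside $A$. At most $4s(s+1)^{b+1}2^{s/2}$ sets are not typical. For large $s$ this is less than half of $\binom s{\cl{s/2}}$. For bounded $s$, part (c) is trivial when $\kappa_0$ is small. So it suffices to show that typical sets give distinct fingerprints.

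Suppose instead that typical sets $A\ne A'$ give the same fingerprint, and take $a\in A-A'$. In the $b$-dimensional space $\GF^D/Z_1$, the unit vector of $a$ is spanned by those of $A-\{a\}$; otherwise a word of $Z_1^\perp$ would have exactly one $1$ in $A$. So some $z\in Z_1$ supported on $A$ has $z_a=1$ and weight at most $b+1$. The word $z+z'$ in \eqref{eq:collide} is then nonzero and has at most $b+1$ ones outside $A'$, a contradiction.
\end{proof}

A \emph{plan} for $(n,k)$ is a binary tree whose nodes $v$ carry pairs $(n_v,k_v)$. The root carries $(n,k)$, and the children $v1,v2$ of an internal node $v$ form a split of $(n_v,k_v)$, with multiplier $Q_v$. Put $d_v=n_v-k_v$. Define $\val(v)=r(n_v,k_v)$ at a leaf, and
\[
\val(v)=Q_v\bigl(\val(v1)+\val(v2)\bigr)
\]
elsewhere. By Lemma~\ref{lem:density} and induction, $\val(v)\ge F(n_v,k_v)$. The \emph{value} of the plan is that of its root. An internal node is a \emph{fork} if $d_{v1}$ and $d_{v2}$ are both positive.

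\begin{lemma}\label{lem:sample}
Let $2\le k<n$, and take a plan for $(n,k)$ of value $G$.
\begin{enumerate}
\item[(a)] We have $r(n,k)=O(Gk^4\lg n)$.
\item[(b)] Let $w\ge d$ be an integer such that every fork $v$ satisfies
\begin{equation}\label{eq:cheap}
B(n_v,j)\le2^{w-d-2}F(n_v,k_v)\qquad(j\in J_v),
\end{equation}
where $J_v=\{k_{v1},\,k_{v1}+d_v\}$. Then $r(n,k)=O(Gd^4w^2)$.
\item[(c)] If the plan has height at most $\lg d$, and $n_{v1}=\cl{n_v/2}$ and $d_{v1}=\cl{d_v/2}$ at every internal node, then $r(n,k)\le(d+1)^{O(1)}G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We equip each fork $v$ with a map $\phi_v$ and a family $\mathcal S_v$ of sets of letters. In case (a), $\phi_v$ is the identity on sets and $\mathcal S_v$ is empty. In case (c), put $J_v=\{n_{v1}\}$. Here $B(n_v,n_{v1})=f(n_v)$, so Lemma~\ref{lem:F}(b) gives \eqref{eq:cheap} for some $w=O(d^2)$. In cases (b) and (c), let $\phi_v$ be an independent random fingerprint map with $m=n_{v1}$, and let $\mathcal S_v$ consist of its singular sets with size in $J_v$.

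Put $\kappa=\kappa_0$ in case (c) and $\kappa=1$ otherwise. By Lemma~\ref{lem:finger}, the following holds in all cases.
\begin{quote}
$(*)$ Let $T$ and $A$ be disjoint, of sizes $k_{v1}$ and $d_v$. If $\phi_v(T\cup A_1)$ takes fewer than $\kappa\binom{d_v}{d_{v1}}$ values as $A_1$ runs over the $d_{v1}$-subsets of $A$, then some $X\in\mathcal S_v$ satisfies $T\subseteq X\subseteq T\cup A$.
\end{quote}

\emph{Construction.} Let $\ell_v$ count the leaves $u$ in the subtree of $v$ that have $d_u>0$. Its value $\ell$ at the root satisfies $1\le\ell\le\min(k,d)$, and there are $\ell-1$ forks. We give each node a weight $K_v\ge1$. The root has weight $K$, to be chosen later. Both children of a fork $v$ have weight $\ell_{v1}\ell_{v2}$, and the children of any other node inherit its weight. For a fork, put
\[
\lambda_v=\frac{K_v}{\kappa\,\ell_{v1}\ell_{v2}\binom{d_v}{d_{v1}}}.
\]

We recursively define a random \emph{seed} $\sigma$ for each node $v$, together with an expression $E_v(S,\sigma)$ for each set $S$ of $n_v$ letters.
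\begin{itemize}
\item At a leaf, the seed is empty, and $E_v(S,\sigma)$ is a shortest expression for the $k_v$-permutations of $S$.
\item At an internal node that is not a fork, the seed is a pair $(\sigma_1,\sigma_2)$ of independent seeds for the children. The expression is the union of the products
\begin{equation}\label{eq:prod}
E_{v1}(X,\sigma_1)\,E_{v2}(S-X,\sigma_2)
\end{equation}
over all $X\subseteq S$ of size $n_{v1}$.
\item At a fork, the seed contains one list for every possible value of $\phi_v$. The length of each list is Poisson with mean $\lambda_v$, and its entries are pairs of seeds for the children. All these choices are independent. We take the union of \eqref{eq:prod} over all $X\subseteq S$ of size $n_{v1}$ and all pairs $(\sigma_1,\sigma_2)$ in the list of $\phi_v(X)$. For each $X\in\mathcal S_v$ contained in $S$, we also add the concatenation of shortest expressions for the $k_{v1}$-permutations of $X$ and the $k_{v2}$-permutations of $S-X$.
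\end{itemize}
Every word of $E_v(S,\sigma)$ is a $k_v$-permutation of $S$.

\emph{Length.} Let $t_v$ be the height of $v$. We claim that, for each $S$, the expected length of $E_v(S,\sigma)$ is at most
\[
K_v\,\kappa^{-t_v}\max(1,\ell_v)\val(v).
\]
Only forks need checking. There $1\le\ell_{vi}\le\ell_v-1$, so by induction the products \eqref{eq:prod} contribute at most
\[
\binom{n_v}{n_{v1}}\lambda_v\,\ell_{v1}\ell_{v2}\,\kappa^{1-t_v}(\ell_v-1)\bigl(\val(v1)+\val(v2)\bigr)=K_v\,\kappa^{-t_v}(\ell_v-1)\val(v).
\]
The added terms, if any, contribute at most $\sum_{j\in J_v}2^{d+1-w}B(n_v,j)$. By \eqref{eq:cheap} this is at most $\val(v)$, which proves the claim.

\emph{Coverage.} Now fix the maps $\phi_v$ and a word $x\in P_{n,k}$. The plan assigns to each node $v$ a factor $x_v$ of $x$, of length $k_v$. Let $T_v$ be its set of letters, and let $D$ be the set of letters missing from $x$. For $A\subseteq D$ of size $d_v$, we define when a seed for $v$ \emph{succeeds} on $A$.
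\begin{itemize}
\item At a leaf it always succeeds.
\item At an internal node that is not a fork, $A$ has just one subset $A_1$ of size $d_{v1}$. The seed succeeds if $\sigma_1$ succeeds on $A_1$ and $\sigma_2$ succeeds on $A-A_1$.
\item At a fork, it succeeds if the hypothesis of $(*)$ holds for $T=T_{v1}$. It also succeeds if, for some $d_{v1}$-subset $A_1$ of $A$, the list of $\phi_v(T_{v1}\cup A_1)$ contains a pair of seeds that succeed on $A_1$ and $A-A_1$ respectively.
\end{itemize}
By $(*)$ and induction, success implies that $x_v$ is a word of $E_v(T_v\cup A,\sigma)$.

If $d_v=0$, there are no forks below $v$, and every seed succeeds. Otherwise we claim that the probability of failure is at most $\exp(-K_v/\ell_v^2)$. Again only forks need checking, and we may assume that there are at least $\kappa\binom{d_v}{d_{v1}}$ sets $A_1$ with distinct lists. By induction and the inequality $1-e^{-y}\ge y/(1+y)$, a pair of seeds succeeds on $A_1$ and $A-A_1$ with probability at least $\ell_{v1}\ell_{v2}/\ell_v^2$. The number of successful pairs in these lists is therefore Poisson with mean at least
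\[
\kappa\binom{d_v}{d_{v1}}\lambda_v\,\frac{\ell_{v1}\ell_{v2}}{\ell_v^2}=\frac{K_v}{\ell_v^2},
\]
and the claim follows.

Identify $D$ with $\{1,\ldots,d\}$ in increasing order. Success at the root depends on $x$ only through the maps $A\mapsto\phi_v(T_{v1}\cup A)$, one for each fork. So there are at most $N$ different failure events, where $N=n^k$ in case (a), and $N=2^{d(d+2w)^2}$ otherwise, by Lemma~\ref{lem:finger}(a). Take $K=\ell^2\ln(4N)$. With probability at least $3/4$, the expression at the root specifies all of $P_{n,k}$. Markov's inequality now gives
\[
r(n,k)\le2\kappa^{-t}\ell^3\ln(4N)\,G,
\]
where $t$ is the height of the plan. All three parts follow.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $1\le d<k$, then $r(n,k)\le\delta^{O(1)}\,\psi(\delta)\,4^{-d}f(n)$.
\end{lemma}
\begin{proof}
For $d\le3$ this follows from $r(n,k)\le f(n)$. Otherwise let $t=\fl{\lg d}-1$ and $x_i=d/2^i$, so that $2\le x_t<4$. Halve $n$ and $d$ as in Lemma~\ref{lem:sample}(c), down to depth $t$. A node at depth $i$ has $\fl{x_i}\le d_v\le\cl{x_i}<\fl{2x_i}\le n_v$. So $k_v\ge1$, and this is a plan.

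At depth $i$ we have $\binom{d_v}{d_{v1}}=\Omega(2^{x_i}/\sqrt{x_i})$, and each leaf has value at most $f(n_v)$. By the recurrence for $f$, the value of the plan is at most
\[
f(n)\prod_{0\le i<t}O\bigl(2^{-x_i}\sqrt{x_i}\bigr).
\]
Here $\sum_{i<t}x_i\ge2d-8$, and $\prod_{i<t}\sqrt{x_i}\le2^{t/4}\psi(d)$ by \eqref{eq:psi}. Now apply Lemma~\ref{lem:sample}(c).
\end{proof}

By Lemmas~\ref{lem:f}(b) and~\ref{lem:Flow}, this bound is close to $F(n,k)$ unless $[k,n)$ contains a multiple of a very large power of two. In that remaining case it turns out that \eqref{eq:cheap} holds with a small $w$.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Using optimal splits until $k_v=1$ gives a plan of value $F(n,k)$. So Lemma~\ref{lem:sample}(a) yields
\begin{equation}\label{eq:crude}
r(n,k)=O\bigl(F(n,k)\,k^4\lg n\bigr).
\end{equation}
This suffices if $d\ge k$, since then $\delta=k$ and $n\le2d$.

Now let $1\le d<k$, so that $\delta=d+1\ge2$. Put $a=C_1\delta^2$, where $C_1$ is a large integer constant. Build a plan from optimal splits, making $v$ a leaf as soon as
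\[
k_v\le d_v\qquad\text{or}\qquad \nu(m)\le a\ \text{ for all }k_v\le m<n_v .
\]
This includes all nodes with $k_v=1$ or $d_v=0$.

Every leaf satisfies $r(n_v,k_v)\le\delta^{O(1)}F(n_v,k_v)$. Indeed, $r=F$ if $k_v=1$ or $d_v=0$. If $2\le k_v\le d_v$, we use \eqref{eq:crude} and $n_v\le2d$. Otherwise we combine Lemmas~\ref{lem:balanced}, \ref{lem:f}(b) and~\ref{lem:Flow}. So the plan has value at most $\delta^{O(1)}F(n,k)$. By Lemma~\ref{lem:sample}(b), it remains to verify \eqref{eq:cheap} with $w=O(\delta^3)$.

Let $v$ be an internal node. Some $N$ with $k_v\le N<n_v$ is divisible by $2^{a+1}$, so $n_v>2^a$. Put $j_0=\max(n_{v1},n_{v2})$. Lemmas~\ref{lem:F}(b) and~\ref{lem:density} give
\[
\binom{n_v}{j_0}f(j_0)\le B(n_v,n_{v1})\le\delta!\,f(n_v)\le2^{\delta^2}f(n_v).
\]
When $C_1$ is large, Lemma~\ref{lem:f}(c) therefore forces $j_0-n_v/2=O(\delta^2)$, with a constant independent of $C_1$.

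Let $j\in J_v$ and $j'=\max(j,n_v-j)$. Then $j'\le j_0+d$. For $\cl{n_v/2}\le m<j'$, the number $2m-N$ is positive and is $O(\delta^2)$. For large $C_1$ it is thus less than $2^{a+1}$, so $\nu(m)<a$. Applying Lemma~\ref{lem:f}(a) to each of these $O(\delta^2)$ values of $m$ gives $f(j')\le2^{O(\delta^3)}f(\cl{n_v/2})$. Hence
\[
B(n_v,j)\le2\binom{n_v}{\cl{n_v/2}}f(j')\le2^{O(\delta^3)}f(n_v)\le2^{O(\delta^3)}F(n_v,k_v),
\]
the last step by Lemma~\ref{lem:F}(b). This is \eqref{eq:cheap}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. We finish with its explicit form.

\begin{corollary}\label{cor:explicit}
Uniformly for $2\le k\le n$,
\[
r(n,k)=4^k\,k^{-(\lg k)/4+O(1)}\,\delta^{(\lg\delta)/4}\,n\lg n .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:asym}, $f(k)=4^kk^{O(1)}/\psi(k)$. If $d\ge k$, then \eqref{eq:Fup} and Lemma~\ref{lem:Flow} give $F(n,k)=4^kk^{O(1)}n$, and Theorem~\ref{thm:main} applies. If $d<k$, then $n\lg n=k^{O(1)}$, and $4^{-d}f(n)=4^kk^{O(1)}/\psi(k)$ by \eqref{eq:psi}. The lower bound then follows from Lemmas~\ref{lem:density} and~\ref{lem:Flow}. The upper bound follows from Lemma~\ref{lem:balanced}, or from $r(n,n)=f(n)$ when $d=0$.
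\end{proof}

We have not determined the best exponents $C$ and $\varepsilon$ in Theorem~\ref{thm:main}, and our expressions for $k<n$ come from a probabilistic argument rather than an explicit construction.

\end{document}
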